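\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\bS}{\mathbf S}
\newcommand{\maxcut}{\textsc{max cut}}
\newcommand{\uncut}{\textsc{min uncut}}
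\newcommand{\ug}{\textsc{unique games}}
\newcommand{\vc}{\textsc{vertex cover}}
\newcommand{\xor}{\textsc{3-xor}}

\title{\bfseries No Small Local Reduction Yields\\ the Optimal Gap for Almost Bipartite Max Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a graph has a cut that misses an $\eta$ fraction of the edges, the Goemans--Williamson algorithm finds one that misses $O(\sqrt\eta)$. This is now known to be optimal unless $P=NP$, through reductions of size $n^C$ whose exponent $C$ grows as $\eta\to0$. For unique games over large alphabets, such growth is explained by a subexponential algorithm. For max cut that algorithm explains nothing, because it also loses a square root.

We prove unconditionally that local reductions cannot avoid this growth. Every local reduction of size $n^C$ from 3-XOR, with completeness error $\eta$, produces graphs in which some cut misses only $O((1+C)\,\eta\log(1/\eta))$ of the edges, even when it starts from a random, highly unsatisfiable instance. The result follows from a rounding theorem for local images of the standard Sherali--Adams and sum-of-squares solutions of random constraint satisfaction problems. The theorem holds for unique games over every alphabet. Whether small relaxations beat $\sqrt\eta$ on all graphs remains open.
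\end{abstract}

{\small\textbf{Keywords:} Extended formulations, Hardness of approximation, Martingale transforms, Max cut, Sum-of-squares, Unique games.}

\section{Introduction}

We prove a lower bound on the size of reductions that establish the optimal inapproximability of \maxcut{} on almost bipartite graphs. It is convenient to count the edges that are not cut. This gives the \uncut{} problem: given a graph $G=(V,E)$ with nonnegative edge weights of sum one, find a bipartition that minimizes the weight of the edges inside its two sides.

Its standard semidefinite programming (SDP) relaxation is
\begin{equation}\label{eq:sdp}
\begin{array}{rl}
\min&\displaystyle\sum_{uv\in E}w_{uv}\,\frac{1+\langle x_u,x_v\rangle}2\\[2ex]
\text{s.t.}&\|x_v\|=1\qquad\forall v\in V.
\end{array}
\end{equation}
Goemans and Williamson~\cite{GW} round a solution of cost $\eta$ to a bipartition of cost $O(\sqrt\eta)$. The square root is optimal under the Unique Games Conjecture~\cite{KKMO,MOO}, which has recently been proved~\cite{OAIug}.

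One also wants to know how large a relaxation must be in order to do better, without any complexity assumption. Bazzi, Fiorini, Pokutta and Svensson~\cite{BFPS} studied this question for linear programming (LP) relaxations of \vc, and raised it for SDPs. Their proof follows a general method. Start from an instance that fools a hierarchy. Apply a PCP reduction in which the intended value of each new variable depends on a bounded number of old variables, and push the hierarchy solution through it. Then use a lifting theorem to pass from the hierarchy to arbitrary relaxations.

The strength of the conclusion depends on the size of the reduction. If $n$ variables become $N=n^C$ vertices, then a lower bound exponential in $n$ becomes a bound exponential in $N^{1/C}$. For \xor{} there is essentially no loss: beating a random assignment requires SDPs of size $\exp(\widetilde\Omega(N))$~\cite{KL}. For \ug{} a loss is expected, because of the algorithm of Arora, Barak and Steurer~\cite{ABS}. It is open which of the two \maxcut{} resembles. Could one fixed exponent $C$ give the gap $\eta$ versus $\sqrt\eta$ for every $\eta$?

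We show that the method above cannot achieve this from \xor, or from any other random pairwise uniform constraint satisfaction problem (CSP). With a fixed exponent, the largest ratio it can produce is $O(\log(1/\eta))$, which is exponentially smaller than $1/\sqrt\eta$.

\subsection*{Contribution}

A \emph{unique game} $\cG$ consists of a finite vertex set $V$, a finite label set $\Sigma$, and a probability distribution on edges $(u,v,\pi)$, where $\pi$ is a permutation of $\Sigma$. A labeling $\Lambda$ violates this edge if $\Lambda(v)\ne\pi(\Lambda(u))$. We write $\OPT(\cG)$ for the minimum probability of violation. \uncut{} is the case in which $\Sigma=\{-1,1\}$ and every $\pi$ is negation.

A \emph{local reduction} with completeness error $\eta$ and soundness $s$ maps each \xor{} instance to a unique game, subject to the following conditions for some constants $m\ge1$ and $\gamma>0$.
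\begin{description}
\item[Locality:] Every vertex $u$ has an intended label $\varphi_u$, which is a function of a set $U_u$ of at most $m$ variables.
\item[Completeness:] The edge distribution is a mixture of \emph{tests}. Each test has a set $U$ of at most $m$ variables that contains $U_u$ for every endpoint $u$ of its edges. For any assignment satisfying the equations inside $U$, the intended labels violate at most an $\eta$ fraction of the test.
\item[Soundness:] If no assignment satisfies more than $1/2+\gamma$ of the equations, then $\OPT\ge s$.
\end{description}
The reduction has \emph{exponent} $C$ if instances with $n$ variables and $O(n)$ equations give games with at most $n^{C+o(1)}$ vertices. We put no bound on its running time or its alphabet. The constants $m$ and $\gamma$ may depend on $\eta$ in any way, and the functions $\varphi_u$ are arbitrary. This is the usual form of a reduction that asks for tuples of equations and encodes the answers by tables. The reduction of~\cite{OAIug}, followed by the long code test of~\cite{KKMO}, is of this form.

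Throughout, let
\[
h(\eta):=\eta\ln(e/\eta),\qquad h(0):=0.
\]

\begin{theorem}\label{thm:intro}
Every local reduction with exponent $C$, completeness error $\eta$ and soundness $s$ satisfies
\[
s\le 4\cdot10^5\,(1+C)\,h(\eta).
\]
In particular, as $\eta\to0$, a local reduction that proves the gap $\eta$ versus $\Omega(\sqrt\eta)$ for \uncut{} has exponent
\[
C=\Omega\Big(\frac1{\sqrt\eta\,\log(1/\eta)}\Big).
\]
\end{theorem}

The bound does not depend on $m$. Hence it applies to derandomized reductions, in which a vertex sees a huge number of variables but is specified by only $C\log n$ bits.

We deduce Theorem~\ref{thm:intro} from a rounding theorem, Main Theorem~\ref{thm:main}. It applies to the standard hierarchy solution of any sufficiently sparse pairwise uniform CSP. If a local image of this solution has cost $\eta$, then the game has a true labeling of cost $O((1+C)h(\eta))$, up to an arbitrarily small additive error. The constant is independent of the arity and domain of the CSP.

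These results do not settle the question for all relaxations. We do not give a small relaxation that beats~\eqref{eq:sdp} on every graph. Our bounds also concern small $\eta$, and say nothing about the ratio $0.878$.

\subsection*{Related work}

Bazzi \emph{et al.}~\cite{BFPS} start from the Sherali--Adams gaps of Charikar, Makarychev and Makarychev~\cite{CMM}, and use the lifting theorem of Chan, Lee, Raghavendra and Steurer~\cite{CLRS}. That theorem was strengthened in~\cite{KMR}. Its analogue for SDPs is due to Lee, Raghavendra and Steurer~\cite{LRS}, and Kothari and Lin~\cite{KL} recently obtained a nearly exponential version.

For SDPs the starting instance must fool the sum-of-squares hierarchy. The standard choices are random \xor~\cite{Gri,Sch} and, more generally, random pairwise uniform CSPs~\cite{BGMT,BCK,KMOW}. Tulsiani~\cite{Tul} showed how to push such solutions through PCP reductions. These are the solutions that we round.

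On the side of NP-hardness, H\aa stad's theorem for \xor~\cite{Has} holds with exponent one~\cite{MR}. The recent proofs for \ug{} and \maxcut~\cite{OAIug,OAImc} use tuples of questions whose length grows as the errors decrease.

The closest earlier work is that of Arora, Barak and Steurer~\cite{ABS}, together with its hierarchy version~\cite{BRS}. We borrow their plan of cutting the graph into smaller and smaller pieces until each piece can be labeled. They find the pieces spectrally, and Cheeger's inequality then turns $\eta$ into $\sqrt\eta$. We need to avoid exactly this loss. A qualitative relative of our partitioning step is the theorem of Chifan and Ioana~\cite{CI} on subrelations of Bernoulli actions, which rests on a spectral gap argument.

Our main analytic tool is Burkholder's inequality for martingale transforms~\cite{Bur}. We use it much as it is used to bound second-order Riesz transforms; see, e.g.,~\cite{DP}. Averaging variance increments over a random order gives the Shapley values studied by Owen~\cite{Owen}.

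\subsection*{Outline}

We want each vertex $u$ to select a random location near the variables that matter to $\varphi_u$, in such a way that adjacent vertices usually select the same location. Sampling from the Fourier spectrum gives disagreement probability $O(\sqrt\eta)$. Instead, we reveal the variables one at a time and select a step with probability equal to the variance it explains. Burkholder's inequality gives disagreement probability $O(h(\eta))$, whatever the number of variables (Section~\ref{sec:prelim}).

This requires both endpoints of an edge to use the same order. Nearby variables are dependent, so a suitable order has to grow outward from a root. An expanding instance has no global choice of roots, and a vertex cannot choose its root to suit each neighbor. In Section~\ref{sec:tree} we remove the root. We use the selected location as the next root, and prove that the resulting Markov chain mixes in a constant number of steps on every tree. Its stationary distribution is the desired selection rule.

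In Section~\ref{sec:profiles} we combine the rules of distant clusters of variables. In Section~\ref{sec:rounding} we round. Variables that are popular in the current piece are assigned directly. Selecting any other location shrinks the piece by a polynomial factor, so a vertex is labeled after $O(1+C)$ rounds in expectation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constraint satisfaction problems}

An instance $\cI$ has a set $X$ of variables with domain $[q]$, and a set of constraints. Each constraint $c$ has a scope $X_c$ of $k\ge3$ distinct variables and a distribution $\mu_c$ on its satisfying assignments. We always assume that $\mu_c$ is \emph{pairwise uniform}: its marginal on any two variables is uniform. For \xor{} we take the uniform distribution on the four solutions of an equation.

The \emph{factor graph} joins each constraint to its variables. Its vertices are called \emph{nodes}; the word \emph{vertex} is reserved for the unique game. We write $\dist$ for graph distance between nodes, and $\Delta\ge3$ for an upper bound on the degrees.

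\begin{definition}
The instance $\cI$ is \emph{$(r,L)$-sparse} if
\begin{enumerate}
\item every set of $s\le r$ constraints covers at least $(k-5/4)s$ variables;
\item the factor graph has no cycle of length at most $L$;
\item $\Delta^L\le r$.
\end{enumerate}
\end{definition}

The following fact is standard. It is proved in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:random}
Fix $k$, $D$ and $L$. There is $\zeta>0$ such that, with probability $1-o(1)$, an instance with $n$ variables and $Dn$ independent uniformly random scopes becomes $(\zeta n,L)$-sparse after deleting $o(n)$ constraints.
\end{lemma}

\subsection{Sherali--Adams solutions}

We recall the local distributions used in~\cite{BGMT,KMOW}. Let $\cI$ be $(r,L)$-sparse. For a set $\cC$ of constraints, put
\[
\rho_\cC(x):=\prod_{c\in\cC}q^k\mu_c(x|_{X_c}).
\]
Given $U\subseteq X$, call $\cC$ \emph{$U$-tight} if $|\cC|\le r$ and every $c\in\cC$ has at least three variables that lie in $U$ or in another constraint of $\cC$.

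\begin{lemma}\label{lem:closure}
Let $|U|\le r/4$. There is a $U$-tight set $\cl(U)$ that contains all the others, and $|\cl(U)|\le2|U|$. If $\cC\supseteq\cl(U)$ and $|\cC|\le r$, then $\rho_\cC$ is a probability density with respect to the uniform measure, and its marginal on $U$ does not depend on $\cC$.
\end{lemma}

The proof is in Appendix~\ref{app:closure}. We denote this marginal by $\cD(U)$. Since $U\subseteq U'$ implies $\cl(U)\subseteq\cl(U')$, these distributions are consistent. Every constraint inside $U$ belongs to $\cl(U)$, and is therefore satisfied with probability one. So they form a Sherali--Adams solution of value one. For random instances they also give a sum-of-squares solution~\cite{KMOW}, but we will not use this.

\begin{definition}
An \emph{$m$-local labeling} of a unique game gives each vertex $u$ a set $U_u\subseteq X$ with $|U_u|\le m$ and a function $\varphi_u:[q]^{U_u}\to\Sigma$. For an edge $e=(u,v,\pi)$, let
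\[
\eta_e:=\Pr_{\cD(U_u\cup U_v)}\big[\varphi_v\ne\pi(\varphi_u)\big].
\]
The \emph{pseudo-cost} of the labeling is $\E_e\eta_e$.
\end{definition}

Thus the pseudo-cost is the objective value of the pushed-forward hierarchy solution.

\subsection{Martingales and correlated sampling}

Let $\cF_0\subseteq\dots\subseteq\cF_T$ be a filtration of a finite probability space. For a random vector $f$ in a Euclidean space, write $d_tf:=\E[f\mid\cF_t]-\E[f\mid\cF_{t-1}]$.

\begin{theorem}[Burkholder~\cite{Bur}]\label{thm:burk}
For $2\le p<\infty$ and all signs $\sigma_1,\dots,\sigma_T$,
\[
\Big\|\sum_{t=1}^T\sigma_t\,d_tf\Big\|_{L^p}\le(p-1)\|f\|_{L^p}.
\]
\end{theorem}

The next lemma is where the square root disappears.

\begin{lemma}\label{lem:mart}
Let $f$ and $g$ be random unit vectors with $\Pr[f\ne g]=\eta$. Then
\[
\sum_{t=1}^T\Big|\E\|d_tf\|^2-\E\|d_tg\|^2\Big|\le4e\,h(\eta).
\]
\end{lemma}

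\begin{proof}
We may assume $\eta>0$. The operators $d_t$ are orthogonal projections. So, for suitable signs $\sigma_t$, the left-hand side equals
\[
\sum_t\sigma_t\E\langle d_t(f-g),d_t(f+g)\rangle=\E\Big\langle f-g,\ \sum_t\sigma_t\,d_t(f+g)\Big\rangle.
\]
By H\"older's inequality and Theorem~\ref{thm:burk}, this is at most $2\eta^{1-1/p}\cdot2(p-1)$. Take $p=1+\ln(e/\eta)$, for which $\eta^{-1/p}\le e$.
\end{proof}

We will turn close distributions into equal samples by the following well-known fact.

\begin{lemma}[Correlated sampling~\cite{KT,Hol}]\label{lem:corr}
Given finitely many distributions $p_u$ on a finite set, there are jointly distributed random variables $y_u\sim p_u$ such that $\Pr[y_u\ne y_v]\le\|p_u-p_v\|_1$ for all $u,v$.
\end{lemma}

\section{Stable Selection on a Tree}\label{sec:tree}

A \emph{block} is a nonempty subtree of the factor graph that contains, with each of its constraints, all the edges at that constraint. A single variable is a block. We give the variables of a block $T$ the density $\rho_T$ defined by its constraints. A \emph{sub-block} of $T$ is a block contained in $T$. Two sub-blocks intersect in a sub-block or in the empty set.

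We use the following consequence of pairwise uniformity, which we call \emph{peeling}: averaging $q^k\mu_c$ over all but at most two variables of $c$ gives the constant $1$. Peeling from the leaves shows that $\rho_T$ is a probability density, and that its marginal on a sub-block $A$ is $\rho_A$.

\subsection{An orthogonal decomposition}

For a sub-block $A$ of $T$, let $P_A$ be conditional expectation given the variables of $A$. Let $P_\emptyset$ be expectation.

\begin{lemma}\label{lem:commute}
For any two sub-blocks $A,B$ of $T$, we have $P_AP_B=P_{A\cap B}$.
\end{lemma}

\begin{proof}
Suppose first that $A\cap B\ne\emptyset$. The density is a product over constraints. Hence, given the variables of $A\cap B$, the components of $T-(A\cap B)$ are independent. Each component is attached to $A\cap B$ by a single edge, whose other end is a constraint $c\notin A\cap B$. If the component meets $A$, then $c\in A$ by connectivity, and likewise for $B$. So no component meets both. Thus $A$ and $B$ are conditionally independent given $A\cap B$, as required.

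Now suppose that $A$ and $B$ are disjoint. The path from $A$ to $B$ starts at a variable $x\in A$, and continues to a constraint $c\notin A$ and then to a variable $y$. Also $c\notin B$, since otherwise $x\in B$. Let $T_x\supseteq A$ and $T_y\supseteq B$ be the components of $T-c$ that contain $x$ and $y$. Peel the other components, and then peel $c$. The remaining density is $\rho_{T_x}\rho_{T_y}$. So $A$ and $B$ are independent.
\end{proof}

The projections $P_A$ therefore commute. On a joint eigenspace, the sets $A$ with eigenvalue one include $T$, and are closed under intersection and under enlargement. So they are exactly the sets that contain some $S$, which is a sub-block or is empty. Hence $P_A=\sum_{S\subseteq A}\Pi_S$ for mutually orthogonal projections $\Pi_S$. This is a tree version of the Efron--Stein decomposition.

Let $T_1,\dots,T_\ell$ be disjoint blocks with the product distribution, and let $f$ be a vector-valued function of their variables. For $\bS=(S_1,\dots,S_\ell)$, define the \emph{weight}
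\[
\omega_f(\bS):=\E\|(\Pi_{S_1}\otimes\dots\otimes\Pi_{S_\ell})f\|^2.
\]
If each $A_j$ is a sub-block of $T_j$ or is empty, then
\begin{equation}\label{eq:weights}
\E\big\|\E[f\mid A_1,\dots,A_\ell]\big\|^2=\sum_{\bS:\ S_j\subseteq A_j\ \forall j}\omega_f(\bS).
\end{equation}
By M\"obius inversion, these identities determine the weights. In particular, suppose $f$ depends only on sub-blocks $H_j\subseteq T_j$, some possibly empty. Then its weights vanish unless $S_j\subseteq H_j$ for all $j$, and they agree with the weights computed in the $H_j$. So the weights do not change when blocks are enlarged or new blocks are added.

\subsection{Removing the root}

Give the edges of the factor graph positive \emph{lengths} that are linearly independent over $\mathbb Q$. These are fixed for the rest of the paper. In this subsection, ``near'' and ``far'' refer to these lengths inside a block $T$, and we regard the edges as line segments.

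Given a node $z\in T$, called the root, list the nodes of $T$ as $y_1=z,y_2,\dots$ from nearest to farthest. There are no ties. Let $A_t$ be the smallest sub-block that contains $y_1,\dots,y_t$. For a sub-block $S$, put
\[
\last(z,S):=y_t,\qquad\text{where $t$ is minimal with }S\subseteq A_t.
\]
If $S$ contains a constraint, this is the constraint of $S$ farthest from $z$. If $S=\{x\}$, it is $x$ when $z=x$, and otherwise it is the constraint just before $x$ on the path from $z$.

Let $\nu$ be a nonnegative measure on the sub-blocks of $T$, with total mass $|\nu|$. Write $\nu^z$ for its image under $S\mapsto\last(z,S)$. Lemma~\ref{lem:mart} will control these images for every fixed root. The next lemma turns that control into a rule with no root.

\begin{lemma}\label{lem:sel}
There is a map from such measures $\nu$ to nonnegative measures $\Sel(\nu)$ on the nodes of $T$ with the following properties.
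\begin{enumerate}
\item[(i)] $|\Sel(\nu)|=|\nu|$.
\item[(ii)] If $\nu$ is supported on the sub-blocks of a sub-block $H$, then $\Sel(\nu)$ is supported on $H$, and it is the same whether computed in $H$ or in $T$.
\item[(iii)] $\|\Sel(\nu)-\Sel(\tilde\nu)\|_1\le721\max_{z\in T}\|\nu^z-\tilde\nu^z\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sel(0):=0$. Otherwise let $S$ have law $\nu/|\nu|$, and define a Markov kernel on the nodes of $T$ by
\[
K(z,y):=\Pr[\last(z,S)=y].
\]
For a variable $x$, let $m_x:=\Pr[S=\{x\}]$. Note that $m_x=K(x,x)$. Let $b$ be the measure on variables with $b(x):=\max\{m_x-1/8,0\}$. Define two more kernels:
\[
J(z,\cdot):=b+(1-|b|)K(z,\cdot),\qquad Q:=\tfrac13(K+K^2+J).
\]
The \emph{overlap} of two distributions is the total mass of their pointwise minimum.

\begin{claim}\label{claim:overlap}
Any two rows $Q(z,\cdot)$ and $Q(z',\cdot)$ have overlap at least $1/30$.
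\end{claim}

\noindent\emph{Proof of the claim.}
We attach to some sub-blocks a point $o(S)$ of the tree, called the \emph{pivot}. The pivot of $\{x\}$ is $x$. A sub-block with exactly one constraint has no pivot. If $S$ has at least two constraints, let $c,c'$ be the two that are farthest apart, and let $o(S)$ be the midpoint of the path between them. By the choice of lengths, this point is interior to an edge.

In the last case, no constraint of $S$ is farther from $o(S)$ than $c$ and $c'$ are. Otherwise it would be too far from whichever of $c,c'$ lies on the opposite side of $o(S)$. Hence $\last(z,S)$ is the member of $\{c,c'\}$ that $o(S)$ separates from $z$. In all cases we obtain
\begin{equation}\label{eq:pivot}
\last(z,S)=\last(z',S)\quad\text{unless $S$ has a pivot on the closed path $[z,z']$.}
\end{equation}

It suffices to find a row at $z$ and a row at $z'$, each taken from $K$, $K^2$ or $J$, with overlap at least $1/10$. If some $m_x>1/4$, the two rows of $J$ overlap by at least $|b|>1/8$. Let $\delta$ be the probability that $S$ has a pivot on $[z,z']$. If $\delta\le0.9$, the two rows of $K$ overlap by at least $1/10$, by~\eqref{eq:pivot}.

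So assume that $\delta>0.9$ and that all $m_x\le1/4$. Let $S'$ be an independent copy of $S$, and put $y:=\last(z,S)$. Then $\last(y,S')$ has law $K^2(z,\cdot)$, and $\last(z',S')$ has law $K(z',\cdot)$. We show that they are equal with probability at least $1/10$.

By symmetry, with probability at least $\delta^2/2$ both pivots lie on $[z,z']$ and $o(S')\in[z,o(S)]$. For a variable $x$ on $[z,z']$, let $I_x$ consist of $x$ and the interior of the edge by which the path enters $x$, if there is one. The sets $I_x$ are disjoint. So the probability that $S=\{x\}$ and $o(S')\in I_x$ for some such $x$ is at most $1/4$. Excluding this event leaves probability at least $0.405-0.25>1/10$. On the remaining event, the path $[y,z']$ avoids $o(S')$:
\begin{itemize}
\item If $S$ has at least two constraints, then $y$ and $z'$ both lie strictly on the side of $o(S)$ away from $z$. So $[y,z']$ is disjoint from $[z,o(S)]$.
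\item If $S=\{x\}$, then $x\ne z$, and $y$ is the constraint just before $x$ on $[z,z']$. The pivot $o(S')$ is not in $I_x$, and a pivot is never a constraint node. So it lies strictly before $y$.
\end{itemize}
Now~\eqref{eq:pivot} gives $\last(y,S')=\last(z',S')$. This proves the claim.

\medskip
By the claim and Dobrushin's contraction bound~\cite{Dob}, $Q$ shrinks the $\ell_1$ distance between any two distributions by a factor of $29/30$. So it has a unique stationary distribution $\theta$. Define $\Sel(\nu):=|\nu|\,\theta$. Property (i) is clear. In the situation of (ii), the chain started in $H$ stays in $H$, and it is the chain defined within $H$. Uniqueness of $\theta$ gives (ii).

For (iii), let $d:=\max_z\|\nu^z-\tilde\nu^z\|_1$, and assume $|\nu|\ge|\tilde\nu|$. Then $|\nu|-|\tilde\nu|\le d$, which settles the case $\tilde\nu=0$. Otherwise, corresponding rows of $K$ and $\tilde K$ differ in $\ell_1$ by at most $\epsilon:=2d/|\nu|$. The rows of their squares differ by at most $2\epsilon$. Each of $b$ and $\tilde b$ is supported on at most eight variables, and $|m_x-\tilde m_x|\le\epsilon$. So $\|b-\tilde b\|_1\le16\epsilon$, and the rows of $J$ and $\tilde J$ differ by at most $33\epsilon$. Thus the rows of $Q$ and $\tilde Q$ differ by at most $12\epsilon$. From
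\[
\theta-\tilde\theta=(\theta-\tilde\theta)Q+\tilde\theta(Q-\tilde Q)
\]
we get $\|\theta-\tilde\theta\|_1\le360\epsilon$. Therefore $\|\Sel(\nu)-\Sel(\tilde\nu)\|_1\le d+360\epsilon|\tilde\nu|\le721d$.
\end{proof}

\section{Stable Profiles for Local Labelings}\label{sec:profiles}

In this section we fix an $m$-local labeling and an integer $R\ge8m$. We assume that $\cI$ is $(r,L)$-sparse with $L\ge100R$.

\subsection{Clusters}

A set $U$ of variables is \emph{separated} if no two of its members have graph distance in $(R,10R]$. On such a set, being at distance at most $R$ is an equivalence relation. Its classes are the \emph{clusters} of $U$.

The \emph{hull} of a cluster $Y$ is the union of the shortest paths between members of $Y$, together with all edges at the constraints on these paths. By the girth assumption, the ball of radius $R+1$ around any member of $Y$ induces a tree, and these shortest paths are unique and lie in that tree. So the hull is a block, and all of it lies within distance $R+1$ of each member of $Y$. Hulls of different clusters are disjoint.

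\begin{lemma}\label{lem:product}
If $U$ is separated and $|U|\le2m$, then $\cD(U)$ is the marginal on $U$ of the product of the distributions of its hulls.
\end{lemma}

\begin{proof}
The hulls contain at most $2m\Delta^{R+2}\le r$ constraints. By Lemma~\ref{lem:closure}, it is enough to show that they contain $\cl(U)$.

Consider the subgraph induced by the constraints of $\cl(U)$ and by those of their variables that lie in $U$ or in two of these constraints. It has at most $4m$ constraints, so all its paths and cycles have at most $8m\le R$ edges. It is therefore a forest. Its constraints have degree at least three, and its variables outside $U$ have degree at least two. So all its leaves lie in $U$. Each constraint thus lies on a path of at most $R$ edges between two members of $U$. These belong to one cluster, and the path is their shortest path.
\end{proof}

\subsection{The profile of a vertex}

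Fix a set $Z\subseteq X$; these will be the variables that the rounding assigns directly. Let $u$ be a vertex for which $U_u$ is separated. Call a cluster of $U_u$ \emph{known} if it is contained in $Z$, and \emph{open} otherwise. Let $f_u\in\R^\Sigma$ be the indicator vector of the label $\varphi_u$, and put
\[
a_u:=\E_{\cD(U_u)}\big[f_u\mid\text{the variables in the known clusters}\big].
\]
This is a probability vector on $\Sigma$, and it is a function of the values on $Z$.

Compute the weights of $f_u$ on the hulls of $U_u$. For a tuple $\bS$, let $n(\bS)$ be the number of open clusters $j$ with $S_j\ne\emptyset$. For an open cluster $j$ and a sub-block $S$ of its hull, define
\[
\nu_{u,j}(S):=\sum_{\bS:\ S_j=S}\frac{\omega_{f_u}(\bS)}{n(\bS)}.
\]
The \emph{profile} of $u$ is the following measure on nodes:
\[
p_u:=\sum_{j\text{ open}}\Sel(\nu_{u,j}).
\]
It is supported on the hulls of the open clusters. Its mass is the total weight of the tuples with $n(\bS)\ge1$. The hulls are independent, and $f_u$ depends only on $U_u$, so conditioning $f_u$ on the hulls of the known clusters gives $a_u$. Hence~\eqref{eq:weights} yields
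\begin{equation}\label{eq:mass}
|p_u|=1-\E\|a_u\|^2.
\end{equation}

The profile depends on $u$ and $Z$, but not on any edge at $u$. Nevertheless, it changes little along edges.

\begin{lemma}\label{lem:stable}
Let $e=(u,v,\pi)$ be an edge for which $U:=U_u\cup U_v$ is separated. Suppose each cluster of $U$ is contained in $Z$ or disjoint from $Z$. Then
\[
\|p_u-p_v\|_1\le8000\,h(\eta_e)
\qquad\text{and}\qquad
\E_{\cD(U)}\sum_{\lambda\in\Sigma}\big|a_u(\lambda)-a_v(\pi(\lambda))\big|\le2\eta_e.
\]
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_\ell$ be the hulls of the clusters of $U$. By Lemma~\ref{lem:product}, we may work in their product space. The clusters of $U_u$ are the nonempty intersections of $U_u$ with the clusters of $U$, and they inherit the status of being known or open. The same holds for $v$. By the remark after~\eqref{eq:weights} and Lemma~\ref{lem:sel}(ii), both profiles can be computed using $T_1,\dots,T_\ell$.

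Permute the coordinates of $f_u$ by $\pi$. This changes no weight, and now $\Pr[f_u\ne f_v]=\eta_e$. Let $\cF_0$ be generated by the hulls of the known clusters. After the same permutation, $a_u$ and $a_v$ are the conditional expectations of $f_u$ and $f_v$ given $\cF_0$. The second inequality follows from Jensen's inequality.

For each open cluster $j$, choose a root $z_j\in T_j$ that maximizes
\[
d_j:=\|\nu_{u,j}^{z_j}-\nu_{v,j}^{z_j}\|_1.
\]
Fix an order of the open clusters. Starting from $\cF_0$, reveal their hulls in this order. Within $T_j$, reveal the successive sub-blocks $A_1,A_2,\dots$ determined by the root $z_j$. The steps of this filtration are indexed by the pairs $(j,y)$ with $y\in T_j$.

By~\eqref{eq:weights}, the mean squared increment of $f_u$ at step $(j,y)$ is the total weight of the tuples $\bS$ with two properties: $j$ is the last open cluster with $S_j\ne\emptyset$, and $\last(z_j,S_j)=y$. In a uniformly random order, each of the $n(\bS)$ relevant clusters comes last with probability $1/n(\bS)$. So the average of this mean squared increment over all orders is $\nu_{u,j}^{z_j}(y)$. The same holds for $v$.

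Apply Lemma~\ref{lem:mart} to each order, and average using the triangle inequality. This gives
\[
\sum_{j\text{ open}}d_j\le4e\,h(\eta_e).
\]
Lemma~\ref{lem:sel}(iii) finishes the proof, since $721\cdot4e<8000$.
\end{proof}

\section{Rounding for Unique Games and Max Cut}\label{sec:rounding}

\begin{maintheorem}\label{thm:main}
For every $m\ge1$ and $\xi\in(0,1)$ there is an integer $L$ with the following property. Let $\cI$ be an $(r,L)$-sparse pairwise uniform instance. Let $\cG$ be a unique game on $N$ vertices that has an $m$-local labeling of pseudo-cost $\eta$. Then
\[
\OPT(\cG)\le4\cdot10^5\Big(1+\frac{\ln N}{\ln r}\Big)\big(h(\eta)+\xi\big).
\]
\end{maintheorem}

\subsection{The rounding procedure}

We first choose the scale. Let $I:=\lceil2m^2/\xi\rceil$, $R_i:=8m\cdot10^i$ and $L:=\lceil100mR_I/\xi\rceil$. A set of at most $2m$ variables has fewer than $2m^2$ pairs, and the intervals $(R_i,10R_i]$ are disjoint. So the set fails to be separated for fewer than $2m^2$ of the scales $R_0,\dots,R_{I-1}$. By averaging, we can fix one of these scales $R$ such that the edges for which $U_u\cup U_v$ is not separated have total weight at most $\xi$. Call all other edges \emph{good}.

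Label arbitrarily every vertex $u$ for which $U_u$ is not separated. No good edge meets such a vertex. The procedure maintains a partition of the unlabeled vertices into \emph{pieces}, starting from a single piece. In each round it treats every piece $W$ as follows, using fresh randomness in each step.

\begin{enumerate}
\item For a variable $x$, define its \emph{popularity}
\[
\psi(x):=\frac1{|W|}\sum_{u\in W}\ \sum_{x'\in U_u}\Delta^{-2\dist(x,x')}.
\]
Choose $t$ uniformly in $[1/4,1/2]$, and put $Z:=\{x:\psi(x)\ge r^{-t}\}$. Define $a_u$ and $p_u$ with respect to $Z$.
\item Draw an assignment from $\cD(Z)$, and evaluate each $a_u$ on it. Choose $\tau$ uniformly in $(1/2,1)$. If $a_u(\lambda)>\tau$ for some label $\lambda$, give $u$ that label. There is at most one such $\lambda$.
\item Extend each $p_u$ to a probability distribution by putting the missing mass on a symbol $\bot$. Draw $(y_u)_{u\in W}$ by correlated sampling. Split the still unlabeled vertices of $W$ into new pieces according to the value of $y_u$.
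\end{enumerate}

At most $\Delta^j$ nodes are at distance $j$ from a given node, so $\sum_x\psi(x)\le2m$. Hence $|Z|\le2m\sqrt r\le r/4$, and $\cD(Z)$ is defined.

\subsection{Analysis}

Put $C_0:=\ln N/\ln r$. We first bound the number of rounds.

\begin{lemma}\label{lem:rounds}
The expected number of rounds in which a given vertex takes part is at most $3(8C_0+1)$.
\end{lemma}

\begin{proof}
Suppose that $u\in W$ draws a node $y\ne\bot$. Then $y$ lies in the hull of an open cluster, so it is within distance $R+1$ of a variable $x\notin Z$. Every $u'\in W$ with $p_{u'}(y)>0$ has a variable of $U_{u'}$ within distance $2R+2$ of $x$. It therefore contributes at least $\Delta^{-4R-4}/|W|$ to $\psi(x)<r^{-1/4}$. So the number of such vertices is at most
\[
\Delta^{4R+4}\,r^{-1/4}\,|W|\le r^{-1/8}|W|.
\]
Pieces never grow, so $u$ can draw a node at most $8C_0$ times.

Call a round a \emph{success} for $u$ if $u$ is labeled or draws a node. Condition on the past and on $Z$. The largest coordinate of a probability vector is at least its squared Euclidean norm. By~\eqref{eq:mass}, Step~2 labels $u$ with probability at least
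\[
\E\big[2\max_\lambda a_u(\lambda)-1\big]\ge2\E\|a_u\|^2-1=1-2|p_u|.
\]
Step~3 draws a node with probability $|p_u|$. So each round is a success with conditional probability at least $\max\{1-2|p_u|,|p_u|\}\ge1/3$. There are at most $8C_0+1$ successes in total, and the bound follows.
\end{proof}

In particular, the procedure ends with probability one.

Consider a good edge $e=(u,v,\pi)$ whose endpoints lie in the same piece at the start of a round. We say that $e$ \emph{breaks} in this round if one of the following happens:
\begin{enumerate}
\item[(a)] some cluster of $U_u\cup U_v$ meets both $Z$ and its complement;
\item[(b)] for some $\lambda$, exactly one of $a_u(\lambda)$ and $a_v(\pi(\lambda))$ exceeds $\tau$;
\item[(c)] $y_u\ne y_v$.
\end{enumerate}
If $e$ does not break, then either its endpoints receive labels that satisfy it, or they both remain unlabeled and in a common piece. So a good edge that never breaks is satisfied at the end.

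\begin{lemma}\label{lem:break}
Conditional on any history of the earlier rounds, $e$ breaks in the current round with probability at most $\xi+16004\,h(\eta_e)$.
\end{lemma}

\begin{proof}
On a cluster of $U_u\cup U_v$, the function $\psi$ is positive and varies by a factor of at most $\Delta^{2R}$. So the threshold splits this cluster with probability at most $8R\ln\Delta/\ln r\le8R/L$. There are at most $2m$ clusters. Hence (a) has probability at most $16mR/L\le\xi$.

Fix a set $Z$ for which (a) fails, so that Lemma~\ref{lem:stable} applies. By consistency, the variables of the known clusters have the same law under $\cD(Z)$ as under $\cD(U_u\cup U_v)$. Since $\tau$ has density $2$, event (b) has probability at most $4\eta_e\le4h(\eta_e)$. Adding the symbol $\bot$ at most doubles the distance between the two profiles. By Lemma~\ref{lem:corr}, event (c) has probability at most $16000\,h(\eta_e)$.
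\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Sum the bound of Lemma~\ref{lem:break} over the rounds in which $u$ takes part. By Lemma~\ref{lem:rounds}, a good edge $e$ is violated with probability at most $3(8C_0+1)(\xi+16004\,h(\eta_e))$. The function $h$ is concave on $[0,1]$. So the expected cost of the final labeling is at most
\[
\xi+3(8C_0+1)\big(\xi+16004\,h(\eta)\big)\le4\cdot10^5(1+C_0)\big(h(\eta)+\xi\big).\qedhere
\]
\end{proof}

\subsection{The size of local reductions}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $m$ and $\gamma$ be the constants of the reduction. Fix $\xi\in(0,1)$, and take $L$ from Main Theorem~\ref{thm:main}.

Choose a random \xor{} instance with $n$ variables and $Dn$ equations, where $D=D(\gamma)$ is a large constant. By Hoeffding's inequality and a union bound over the $2^n$ assignments, with high probability no assignment satisfies more than $1/2+\gamma/2$ of the equations. By Lemma~\ref{lem:random}, we can delete $o(n)$ equations and obtain a $(\zeta n,L)$-sparse instance of value at most $1/2+\gamma$. Let $\cG$ be its image under the reduction. Soundness gives $\OPT(\cG)\ge s$.

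For a test with variable set $U$, the distribution $\cD(U)$ is supported on assignments that satisfy all the equations inside $U$. By completeness and consistency, the intended labeling has pseudo-cost at most $\eta$. Since $h$ is increasing on $[0,1]$, Main Theorem~\ref{thm:main} gives
\[
s\le4\cdot10^5\,(1+C+o(1))\,\big(h(\eta)+\xi\big).
\]
Let $n\to\infty$, and then $\xi\to0$.
\end{proof}

\section{Discussion of related problems}

The main open question is whether the rounding extends to arbitrary hierarchy solutions. Does sum-of-squares of degree $N^\delta$ round \uncut{} from cost $\eta$ to cost $O_\delta(\eta\log(1/\eta))$ on every graph? Our theorem shows that a counterexample cannot be obtained from the standard solutions by a local reduction with a fixed exponent. Lemma~\ref{lem:mart} holds for every distribution. What is missing in general is a replacement for Section~\ref{sec:tree}, where we used the tree structure to remove the choice of filtration.

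Pairwise uniformity is also essential to the proof. The Sherali--Adams solutions of~\cite{CMM}, from which~\cite{BFPS} starts, are tree-like as well. But their neighboring variables are strongly correlated, so Lemma~\ref{lem:commute} fails for them.

The argument does not apply to \vc. It separates each individual edge with small probability, but the separated edges may still touch almost every vertex. Our theorem is therefore no obstacle to small reductions for that problem.

Finally, we do not know whether the linear dependence on $C$, or the factor $\log(1/\eta)$, is optimal. We also do not know whether a similar size bound holds at the point of the approximation curve that determines the ratio $0.878$.

\appendix

\section{Proof of Lemma~\ref{lem:random}}\label{app:random}

Fix $s$ constraints, and reveal their $ks$ variable slots in order. For large $n$, each slot repeats an earlier variable with conditional probability at most $2ks/n$. If the constraints cover fewer than $(k-5/4)s$ variables, then more than $5s/4$ slots are repeats. For $s\le n/(2k)$, the probability that this happens for some set of $s$ constraints is at most
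\[
\Big(\frac{eDn}s\Big)^s\,2^{ks}\Big(\frac{2ks}n\Big)^{5s/4}=\Big(B\,\Big(\frac sn\Big)^{1/4}\Big)^s,
\]
where $B$ depends only on $k$ and $D$. For small enough $\zeta$, the sum over $1\le s\le\zeta n$ is $o(1)$.

By a Chernoff bound, all degrees are $O(\log n)$ with high probability. So we may take $\Delta=O(\log n)$, and then $\Delta^L\le\zeta n$ for large $n$. The expected number of cycles of length at most $L$ is bounded by a constant. With high probability there are $o(n)$ of them, and we delete one constraint from each. Deletion preserves the other two conditions. \qed

\section{Proof of Lemma~\ref{lem:closure}}\label{app:closure}

Let $\cC$ be $U$-tight, with $s$ constraints. Let $d(x)$ be the number of them that contain $x$. By expansion, $\sum_{x:\,d(x)\ge1}(d(x)-1)\le5s/4$. Hence $\sum_{x:\,d(x)\ge2}d(x)\le5s/2$. Counting the incidences required by tightness gives $3s\le5s/2+|U|$, that is, $s\le2|U|$.

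The union of two $U$-tight sets therefore has at most $4|U|\le r$ constraints, so it is $U$-tight again. The empty set is $U$-tight. This proves that $\cl(U)$ exists and has the stated size.

Now let $\cC\supsetneq\cl(U)$ with $|\cC|\le r$. Then $\cC$ is not $U$-tight. So some $c\in\cC$ has at most two variables that lie in $U$ or in other constraints of $\cC$. Necessarily $c\notin\cl(U)$. By pairwise uniformity, averaging $\rho_\cC$ over the other variables of $c$ gives $\rho_{\cC\setminus\{c\}}$. Repeating this shows that $\rho_\cC$ and $\rho_{\cl(U)}$ have the same marginal on $U$. Finally, $\cl(\emptyset)=\emptyset$, so the case $U=\emptyset$ shows that $\rho_\cC$ has mean one. \qed

\end{document}
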